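# Unique continuation for multi-term time-fractional equations: rough coefficients, strong uniqueness, and the role of the initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Nakamura proved unique continuation from open cylinders for multi-term time-fractional equations of order $\alpha<2$ with smooth coefficients and zero initial data. We extend this to leading coefficients that are Lipschitz in space and Hölder in time. For $\alpha<1$ and Lipschitz coefficients we prove strong unique continuation and uniqueness from sets of positive measure. We also determine how much of the initial condition is needed. For time-independent coefficients one initial datum may be arbitrary, but not two. For smooth time-dependent coefficients and $\alpha\ne1$, none may be. The counterexamples disprove a later theorem of Lin and Nakamura for the Caputo derivative based at $t=0$.

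## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and connected, $0<T<\infty$, $2>\alpha=\alpha_1>\dots>\alpha_m>0$, and
$$P=\sum_{j=1}^m q_j(t,x)\partial_t^{\alpha_j}-\sum_{k,l=1}^n a_{kl}(t,x)\partial_k\partial_l,\qquad q_1=1 .$$
The coefficients are real and bounded, and $A=(a_{kl})$ is symmetric and uniformly positive definite. No sign is imposed on $q_2,\dots,q_m$. With $\nabla=\nabla_x$, we study
$$|Pu|\le M(|u|+|\nabla u|)\quad\text{in }(0,T)\times\Omega. \tag{1}$$

Let $J^\beta$ be convolution with $t_+^{\beta-1}/\Gamma(\beta)$, and let $D^\beta$ be its inverse on distributions vanishing for $t\ll0$. Functions on $(0,T)$ are extended by zero to $t<0$. A *solution with initial data* $u_0,u_1\in L^2_{\rm loc}(\Omega)$ satisfies
$$u\in L^2(0,T;H^2_{\rm loc}),\qquad u=u_0+tu_1+J^\alpha f,\qquad f\in L^2(0,T;L^2_{\rm loc}),$$
where $u_1=0$ if $\alpha\le1$. The Caputo derivative $\partial_t^\beta u$ is $D^\beta(u-u_0)$ for $\beta\le1$, and $D^\beta(u-u_0-tu_1)$ for $\beta>1$. Throughout, $\omega\subset\Omega$ is open and nonempty.

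### Previous results

Lin and Nakamura [1], extending [3], showed that $u=0$ on $(0,T)\times\omega$ implies $u=0$. They assumed smooth coefficients, positive constant $q_j$, and zero initial data.

The strongest later statement I know is [2, Theorem 1.1]. It asserts the same conclusion with no initial condition, and a remark there allows smooth $q_j(x)$.

For unknown initial data, $n=m=1$ and $\alpha<1$, unique continuation was proved by Li and Yamamoto [4] for $\partial_t^\alpha-\partial_x^2$, and by Li, Liu and Yamamoto [5] with a bounded potential $p(x)$. The case of higher dimensions was raised in [4]. Results such as [6, 7] cover all dimensions, but require time-independent coefficients and a homogeneous condition on the whole boundary. I know of no earlier strong unique continuation theorem for (1) with $\alpha<1$.

### New results

**Theorem 1 (rough coefficients).** Let $\theta=\max\{\alpha/3,\ \alpha/(4-\alpha)\}<1$, and suppose
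$$|A(t,x)-A(s,y)|+\sum_j|q_j(t,x)-q_j(s,y)|\le M(|x-y|+|t-s|^\theta).$$
If a solution of (1) with zero initial data vanishes on $(0,T)\times\omega$, then it vanishes identically.

**Theorem 2 (strong unique continuation).** Let $\alpha<1$, and let $A,q_j$ be Lipschitz in $(t,x)$. A solution of (1) with zero initial data vanishes identically under either of the following conditions.

- (a) For some $x_0\in\Omega$ and every $N$, $\int_0^T\!\int_{B_r(x_0)}|u|^2=O(r^N)$ as $r\to0$.
- (b) $u=0$ on $(0,T)\times E$ for some $E\subset\Omega$ of positive measure.

**Theorem 3 (unknown initial data).** Let the $q_j$ be constant, and let $L=\sum a_{kl}(x)\partial_k\partial_l+b(x)\cdot\nabla+c(x)$ with $A$ Lipschitz and $b,c\in L^\infty$. Let $u$ solve $\sum q_j\partial_t^{\alpha_j}u=Lu$. Suppose that $u_0=0$ or $u_1=0$, which is no restriction if $\alpha\le1$. If $u=0$ on $(0,T)\times\omega$, then $u$ vanishes identically.

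**Theorem 4 (the assumptions on the initial data are needed).**

- (a) For $1<\alpha<2$, the equation $\partial_t^\alpha u=u_{xx}$ has a solution on $(0,T)\times\mathbb R$ that vanishes for $x\le0$ and has $u(0,x)>0$ for $x>0$.
- (b) Let $\alpha\in(0,1)\cup(1,2)$. There are $x_1>0$, real $c_0,c_1\in C^\infty([0,T]\times[-x_1,x_1])$, and a real solution of
$$\partial_t^\alpha u-u_{xx}=c_1u_x+c_0u$$
whose support is $[0,T]\times[0,x_1]$. If $\alpha>1$, one can require either $u_1=0$ or $u_0=0$.

The solutions in Theorem 4 are continuous, smooth in $x$, and in $H^\alpha(0,T;L^2)\cap L^2(0,T;H^2)$ on bounded intervals. Their Caputo derivatives are the classical integrals $J^{k-\alpha}\partial_t^ku$, $k=\lceil\alpha\rceil$. Adding dummy variables gives examples in every dimension.

Hence [2, Theorem 1.1] fails for every $\alpha\ne1$ when the Caputo derivative is based at $t=0$, as it is written in [2, §2]. That section makes a time-dependent change of the space variables. It then evaluates the memory integral with the new variables held fixed, although it is the old ones that are fixed. Our proofs use neither [1] nor [2].

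We do not treat strong unique continuation for $\alpha\ge1$, and we do not claim that $\theta$ is optimal.

### Two standard tools

Let $E_{\alpha,\beta}(z)=\sum_k z^k/\Gamma(\alpha k+\beta)$ and $\pi\alpha/2<\phi_0<\min(\pi,\pi\alpha)$. As $z\to\infty$ with $|\arg z|\le\pi$,
$$E_{\alpha,\beta}(z)=\mathbf 1_{\{|\arg z|\le\phi_0\}}\,\alpha^{-1}z^{(1-\beta)/\alpha}e^{z^{1/\alpha}}-\frac1{z\,\Gamma(\beta-\alpha)}+O(|z|^{-2}); \tag{2}$$
see [8, Theorems 1.3, 1.4].

Solutions of a uniformly elliptic second-order equation with real Lipschitz leading coefficients and bounded lower-order coefficients satisfy the three-ball inequality
$$\|F\|_{L^2(B_{2r})}\le C\|F\|_{L^2(B_r)}^{\vartheta}\|F\|_{L^2(B_{4r})}^{1-\vartheta},\qquad r\le1. \tag{3}$$
Here $C$ and $\vartheta\in(0,1)$ depend only on the dimension and the bounds on the coefficients. This is the usual consequence of the elliptic Carleman estimate [9, Chapter VIII], [10, §17.2].

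Auxiliary notation is local to each section. In Sections 2 and 3 the coefficients are extended constantly in $t$ outside $[0,T]$, and $P$ is written with $D^{\alpha_j}$.

## 2. Proof of Theorem 1

We use weights that do not increase in time, together with Hörmander's localization at scale $\tau^{-1/2}$ [9]. For $\tau\ge1$ put $\|v\|_\Phi=\|e^\Phi v\|_{L^2(\mathbb R^{1+n})}$ and
$$N_\Phi(v)=\tau^2\|v\|_\Phi+\tau\|\nabla v\|_\Phi+\|\nabla^2v\|_\Phi+\|D^\alpha v\|_\Phi .$$

**Lemma 5.** Let $\Phi$ be continuous and nonincreasing in $t$. Let $v\in C_c^\infty$, $0<\beta\le\alpha$ and $h>0$. The following hold with constants independent of $\Phi,\tau,h$.

- (a) $\|D^\beta v\|_\Phi\le C\tau^{2\beta/\alpha-2}N_\Phi(v)$.
- (b) If $v=0$ for $t>t_1$, then $\|\mathbf 1_{\{t>t_1+h\}}D^\beta v\|_\Phi\le Ch^{-\beta}\|v\|_\Phi$.
- (c) If $\chi$ is smooth and $\ell^2$-valued, with $|\partial_t^i\chi|\le C_0h^{-i}$ for $i=0,1,2$, then
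$$\|[D^\beta,\chi]v\|_\Phi\le Ch^{-\beta}\|v\|_\Phi+C\,\mathbf 1_{\{\beta>1\}}h^{-1}\|D^{\beta-1}v\|_\Phi .$$

*Proof.* The delays $v\mapsto v(\cdot-r)$, $r\ge0$, are contractions for $\|\cdot\|_\Phi$. So convolution with $k\in L^1(0,\infty)$ has norm at most $\|k\|_{L^1}$.

For (a), we may assume $\beta<\alpha$. The function $k(t)=t^{\alpha-\beta-1}E_{\alpha,\alpha-\beta}(-t^\alpha)$ is integrable by (2), and its Laplace transform is $s^\beta/(1+s^\alpha)$. With $k_\Lambda(t)=\Lambda k(\Lambda t)$ this gives
$$D^\beta v=\Lambda^{\beta-\alpha}k_\Lambda*(\Lambda^\alpha v+D^\alpha v).$$
Take $\Lambda=\tau^{2/\alpha}$.

Parts (b) and (c) are trivial for $\beta=1$. Otherwise $D^\beta$ is convolution with the finite part of $r_+^{-1-\beta}/\Gamma(-\beta)$, which gives (b). It also gives
$$[D^\beta,\chi]v=\mathbf 1_{\{\beta>1\}}\,\beta\chi_tD^{\beta-1}v+\int_0^\infty\frac{\chi(t-r)-\chi(t)+\mathbf 1_{\{\beta>1\}}r\chi_t(t)}{\Gamma(-\beta)\,r^{1+\beta}}\,v(t-r)\,dr .$$
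The numerator is $O(\min(1,r/h))$ if $\beta<1$, and $O(\min(r/h,r^2/h^2))$ if $\beta>1$. This proves (c). ∎

**Proposition 6.** Let $g$ be smooth near $x_0$, with $\nabla g(x_0)\ne0$, and put $t_0=g(x_0)$. There are $\lambda>0$ and a neighbourhood $U$ of $(t_0,x_0)$ such that, for $\varphi=\lambda^{-1}e^{\lambda(g(x)-t)}$ and all large $\tau$,
$$N_{\tau\varphi}(v)\le C\tau^{1/2}\|Pv\|_{\tau\varphi},\qquad v\in C_c^\infty(U).$$

*Proof.* Take a small ball $B$ about $x_0$ on which $|\nabla g|\ge c>0$, and let $U=\{x\in B,\ |g(x)-t|<1/\lambda\}$. All constants below are independent of $\lambda\ge1$, provided $\tau\ge\tau_0(\lambda)$. We omit the subscript $\tau\varphi$.

*Step 1: localization.* Let $h=\tau^{-1/(2\theta)}$. The definition of $\theta$ gives
$$h^\theta=\tau^{-1/2},\qquad h=o(\tau^{-1/2}),\qquad h^{-\alpha}\le\tau^{3/2},\qquad h^{-1}\le\tau^{2/\alpha-1/2}. \tag{4}$$
Take a lattice partition of unity $\sum\chi_\nu^2=1$ at scale $h$ in $t$ and $\tau^{-1/2}$ in $x$. Put $\chi=(\chi_\nu)$ and $v_\nu=\chi_\nu v$.

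By Lemma 5(a), (c) and (4), $\|[D^{\alpha_j},\chi]v\|\le C\tau^{-1/2}N(v)$. By Leibniz' rule, the same bound holds for $[\nabla^2,\chi]v$ and $\tau[\nabla,\chi]v$. Hence, for large $\tau$,
$$N(v)^2\le C\sum_\nu N(v_\nu)^2,\qquad \sum_\nu\|Pv_\nu\|^2\le2\|Pv\|^2+C\tau^{-1}N(v)^2 . \tag{5}$$

*Step 2: freezing.* If $v_\nu\ne0$, choose $(t_\nu,x_\nu)\in\operatorname{supp}v_\nu$. Let $P_\nu$ be $P$ with its coefficients frozen at this point, and set
$$\gamma=\tau e^{\lambda(g(x_\nu)-t_\nu)}\simeq\tau,\qquad \Phi_\nu=\gamma\lambda^{-1}e^{\lambda\nabla g(x_\nu)\cdot(x-x_\nu)}-\gamma(t-t_\nu).$$
Let $Q_\nu$ be a box of sides $O(h)$ in $t$ and $O(\tau^{-1/2})$ in $x$ that contains $\operatorname{supp}\chi_\nu$ and extends a time $h$ beyond it. On $Q_\nu$, Taylor's formula gives
$$|\tau\varphi-\Phi_\nu|\le C(1+\lambda\tau^{1/2}h)\le C,$$
and the coefficients of $P-P_\nu$ are $O(\tau^{-1/2})$. Outside $Q_\nu$, each $D^{\alpha_j}v_\nu$ has norm $O(\tau^{3/2}\|v_\nu\|)$ for either weight, by Lemma 5(b) and (4). Using Lemma 5(a) as well, we obtain
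$$N(v_\nu)\le CN_{\Phi_\nu}(v_\nu),\qquad \|P_\nu v_\nu\|_{\Phi_\nu}\le C\|Pv_\nu\|+C\tau^{-1/2}N(v_\nu). \tag{6}$$

*Step 3: the frozen estimate.* We claim that
$$N_{\Phi_\nu}(v_\nu)\le C(\tau/\lambda)^{1/2}\|P_\nu v_\nu\|_{\Phi_\nu}. \tag{7}$$
Make a linear change of $x$, uniformly bounded together with its inverse, so that $A(t_\nu,x_\nu)=I$ and $\Phi_\nu=\phi(x_1)-\gamma t$. On the support of $v_\nu$ we have $\phi'\simeq\tau$ and $\phi''\simeq\lambda\tau$.

Take the Fourier transform of $e^{-\gamma t}v_\nu$ in $(t,x_2,\dots,x_n)$. Then $P_\nu$ becomes $-(\partial_1+\mu)(\partial_1-\mu)$, where
$$\mu^2=|\xi'|^2+\sum_jq_j(t_\nu,x_\nu)s^{\alpha_j},\qquad \operatorname{Re}s=\gamma .$$
The sum is $s^\alpha(1+o(1))$ uniformly as $\tau\to\infty$. Since $\alpha<2$, its argument stays away from $\pm\pi$. So the principal root satisfies $\operatorname{Re}\mu\simeq|\mu|\simeq|\xi'|+|s|^{\alpha/2}$.

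For compactly supported $f(x_1)$ and $F=e^\phi f$, integration by parts gives
$$\|(\partial_1\mp\mu)f\|_\phi^2=\int|F'\mp i(\operatorname{Im}\mu)F|^2+\big((\phi'\pm\operatorname{Re}\mu)^2+\phi''\big)|F|^2\,dx_1 .$$
Put $\Lambda=\tau+|\mu|$. The coefficient of $|F|^2$ is at least $c\Lambda^2$ for the upper sign. For the lower sign it is at least $c(\lambda/\tau)\Lambda^2$: use $\phi''$ if $\operatorname{Re}\mu\le2\phi'$, and the square otherwise. Applying the two bounds in succession,
$$\Lambda^2\|f\|_\phi+\Lambda\|f'\|_\phi\le C\Lambda\|(\partial_1-\mu)f\|_\phi\le C(\tau/\lambda)^{1/2}\|f''-\mu^2f\|_\phi .$$
The last expression then also bounds $\|f''\|_\phi$. Plancherel's theorem gives (7).

*Step 4: summation.* For large $\lambda$, (6) and (7) give $N(v_\nu)\le C(\tau/\lambda)^{1/2}\|Pv_\nu\|$. Then (5) gives
$$N(v)^2\le C\tau\lambda^{-1}\|Pv\|^2+C\lambda^{-1}N(v)^2 .$$
Fix $\lambda$ large enough to absorb the last term. ∎

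By mollification, the estimate extends to $v\in H^\alpha_tL^2_x\cap L^2_tH^2_x$ with compact support in $U$.

**Proof of Theorem 1.** Let $\Sigma$ be the support of $u$ in $(-\infty,T)\times\Omega$. Define $\mathcal T(x)=\min\{t:(t,x)\in\Sigma\}$, with $\mathcal T(x)=T$ if there is no such $t$. This function is lower semicontinuous, with values in $[0,T]$.

*Claim.* If $g$ is smooth, $g\le\mathcal T$ near $x_0$, and $g(x_0)=\mathcal T(x_0)=t_0<T$, then $\nabla g(x_0)=0$.

Suppose not. After subtracting $|x-x_0|^2$ from $g$, we have $u=0$ where $t<g(x)+|x-x_0|^2$ and $x$ is near $x_0$. Take $\lambda$ and $U$ from Proposition 6, and let $\varepsilon>0$ be small.

Choose a smooth $\chi(t)$ equal to $1$ for $t\le t_0+\varepsilon$ and to $0$ for $t\ge t_0+2\varepsilon$. Choose a cutoff $\eta(x)$ equal to $1$ near $x_0$, with small support on which $|g-t_0|\le\varepsilon/2$. Then $v=\eta\chi u$ has compact support in $U$, and
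$$|Pv|\le M(|v|+|\nabla v|)+F,\qquad F=|Pv-\eta\chi Pu|+M|\chi u\nabla\eta|\in L^2(\mathbb R^{1+n}).$$
The operators $D^\beta$ are causal and act at fixed $x$. So $F=0$ where $t<g(x)+|x-x_0|^2$, and also where $t<t_0+\varepsilon$ and $\eta=1$ near $x$. Hence $g(x)-t\le-\varepsilon'$ on $\operatorname{supp}F$, for some $\varepsilon'>0$.

Proposition 6 now gives $\|v\|_{\tau\varphi}\le C\exp(\tau\lambda^{-1}e^{-\lambda\varepsilon'})$. Since $\varphi(t_0,x_0)=\lambda^{-1}$, letting $\tau\to\infty$ shows that $u=0$ near $(t_0,x_0)$. This point lies in $\Sigma$, a contradiction. The claim is proved.

Now let $\mathcal T(y)=T$ and $B_R(y)\Subset\Omega$. Suppose $\mathcal T<T$ somewhere in this ball. For small $\varepsilon>0$, the function
$$\mathcal T(x)+\frac{\varepsilon}{R^2-|x-y|^2}$$
attains a minimum $t_*<T$ at some $x_0\in B_R(y)$. Then $\mathcal T(x_0)<T$, so $x_0\ne y$. The function $g=t_*-\varepsilon/(R^2-|x-y|^2)$ contradicts the claim.

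Thus $\mathcal T=T$ on every such ball, and $\{\mathcal T=T\}$ is open and closed in $\Omega$. It contains $\omega$, so it equals $\Omega$. ∎

## 3. Proof of Theorem 2

The singular weight and the time cutoff are modelled on the parabolic theory of Vessella and Escauriaza–Vessella [11, 12].

Take $x_0=0$ and $r=|x|$. Put $\mathcal L=\operatorname{div}(A\nabla)$ and $K=\sum q_jD^{\alpha_j}$. Then (1) gives
$$|(\mathcal L-K)u|\le C(|u|+|\nabla u|). \tag{8}$$
In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R_t)$ at fixed $x$, and $(f,g)=\int\langle f,g\rangle\,dx$.

### The time operator

Write $D^{\alpha_j}=R_j+S_j$, where $R_j$ and $S_j$ have Fourier symbols
$$\cos(\pi\alpha_j/2)|\xi|^{\alpha_j},\qquad i\sin(\pi\alpha_j/2)\operatorname{sgn}(\xi)|\xi|^{\alpha_j}.$$
They preserve real functions, and are symmetric and skew respectively. Put $R=\sum q_jR_j$ and $S=\sum q_jS_j$. For real test functions $f,g$ of $t$ and real $a\in W^{1,\infty}(\mathbb R)$,
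$$\|(\nabla R)f\|+\|(\nabla S)f\|\le C\|f\|_{H^\alpha}\le C(\|Sf\|+\|f\|), \tag{9}$$
$$|\langle af,Sg\rangle+\langle Sf,ag\rangle|+|\langle af,Rg\rangle-\langle Rf,ag\rangle|\le C\|a\|_{W^{1,\infty}}\|f\|\|g\|, \tag{10}$$
$$|\langle aRf,Sf\rangle|\le C\|a\|_{W^{1,\infty}}(\|Sf\|+\|f\|)\|f\|, \tag{11}$$
$$\langle Rf,f\rangle\ge-C\|f\|^2,\qquad\langle Kf,f\rangle\ge-C\|f\|^2 . \tag{12}$$

Estimates (9) and (12) follow by interpolation from $q_1=1$. For (12), the leading term is $\cos(\pi\alpha/2)\|f\|^2_{\dot H^{\alpha/2}}$, with positive coefficient, and the other terms are $O(\|f\|^2_{H^{\alpha_j/2}})$.

The commutators $[R_j,a]$ and $[S_j,a]$ have kernels bounded by $C\|a\|_{W^{1,\infty}}|t-s|^{-1-\alpha_j}\min(1,|t-s|)$. They are therefore bounded on $L^2$, which gives (10). Finally, (11) follows from (9) and the identity
$$2\langle cR_jf,S_kf\rangle=\langle([R_j,c]S_k-[S_k,c]R_j)f,f\rangle,\qquad c=aq_jq_k .$$

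For a.e. $x$, the function $f=\mathbf 1_{(0,T)}u(\cdot,x)$ lies in $H^{\alpha/2}(\mathbb R)$, because $\alpha/2<1/2$. It is a limit in that space of test functions supported in $t<T$, where $Kf=Ku$. Hence (12) gives $\operatorname{Re}\int_0^T\bar u\,Ku\,dt\ge-C\int_0^T|u|^2dt$. Testing $(\mathcal L-K)u$ against $\eta(x)^2\bar u$ and using (8), we get the Caccioppoli inequality
$$\int_0^T\!\!\int_{B_\delta}|\nabla u|^2\le C\delta^{-2}\int_0^T\!\!\int_{B_{2\delta}}|u|^2\qquad(\delta\text{ small}). \tag{13}$$

### The Carleman estimate

Define
$$\rho=(A(t,0)^{-1}x\cdot x)^{1/2}\simeq r,\qquad\Phi=\tau(2\sqrt\rho-\log\rho),\qquad\mathcal Pw=e^\Phi\mathcal L(e^{-\Phi}w)-Kw .$$
Note that $K$ is not conjugated.

**Proposition 7.** For small $r_0$, large $\tau$, and $w\in C_c^\infty(\mathbb R\times(B_{r_0}\setminus\{0\}))$,
$$\iint\big(\tau^2r^{-3/2}|w|^2+r^{1/2}|\nabla w|^2\big)\le C\tau^{-1}\iint r^2|\mathcal Pw|^2 .$$

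*Proof.* We may take $w$ real. Set
$$\mu=A\nabla\rho\cdot\nabla\rho,\quad Z=\frac{\rho A\nabla\rho}\mu,\quad p=\tau(1-\sqrt\rho),\quad b=\frac{\rho^2}{2p\mu},\quad V=\frac p{2b}.$$
We have $\mu=1+(A-A(t,0))\nabla\rho\cdot\nabla\rho$ and $Z=\mu^{-1}A\,A(t,0)^{-1}x$. Therefore
$$\mu=1+O(r),\qquad\nabla\mu=O(1),\qquad\nabla Z=I+O(r),\qquad Z\cdot\nabla\rho=\rho .$$
It follows that $A\nabla\Phi=-Z/(2b)$, that $A\nabla\Phi\cdot\nabla\Phi=V$, and that
$$A\nabla b=\sigma Z+O(r^2/\tau),\qquad\sigma=\frac1p\Big(1+\frac{\tau\sqrt\rho}{4p}\Big)\simeq\frac1\tau .$$
At fixed $x$, the $W^{1,\infty}(\mathbb R_t)$ norms of $Z,p,b,\sigma$ are $O(r)$, $O(\tau)$, $O(r^2/\tau)$, $O(1/\tau)$ respectively.

Let $Y=Z\cdot\nabla+\frac{n-2}2$ and $X=Y-bS$. Since $-\mathcal L\Phi=(n-2+O(\sqrt r))/(2b)$, we have $\mathcal Pw=G+O(\tau r^{-3/2})w$, where
$$G=\mathcal Lw+Vw-Kw+b^{-1}Yw=\mathcal Lw+Vw-Rw+b^{-1}Xw .$$
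Put
$$I_0=\iint\tau^2r^{-3/2}w^2,\quad I_1=\iint r^{1/2}|\nabla w|^2,\quad I_2=\iint\tau^{-2}r^2(Sw)^2,\quad I_3=\iint b^{-1}(Xw)^2,$$
and $\mathcal G=\iint bG^2$. The errors below are controlled by
$$\mathcal E=\int\Big(r\|\nabla w\|^2+\tau\|w\|^2+\|Sw\|\big(r\|w\|+\tau^{-1}r^2\|\nabla w\|+\tau^{-1}\|Xw\|\big)\Big)dx .$$
By Cauchy–Schwarz,
$$\mathcal E\le C(r_0^{1/2}+\tau^{-1/2})(I_0+I_1+I_2+I_3). \tag{14}$$

We expand $(G,Xw)=I_3+(\mathcal Lw+Vw-Rw,\ Yw-bSw)$ term by term, summing over repeated indices.

(i) Integration by parts gives
$$(\mathcal Lw,Yw)=\iint\Big(-a_{kj}\,\partial_jZ_l+\tfrac12\operatorname{div}(a_{kl}Z)-\tfrac{n-2}2a_{kl}\Big)\partial_kw\,\partial_lw .$$
The bracket is $O(r)$, so this term is $O(\mathcal E)$.

(ii) Likewise,
$$(Vw,Yw)=\iint V\Big(\frac{\tau\sqrt\rho}{2p}+O(r)\Big)w^2\ge cI_0 .$$

(iii) We have
$$(Rw,Z\cdot\nabla w)=-(Rw,w\operatorname{div}Z)-((\partial_kR)w,Z_kw)-(R\partial_kw,Z_kw).$$
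By (10), the last pairing equals $(Rw,Z\cdot\nabla w)+O(\mathcal E)$. Use (9), and $\|Rw\|\le C\|w\|_{H^\alpha}$, on the other two. This gives $2(Rw,Z\cdot\nabla w)=-n(Rw,w)+O(\mathcal E)$. By (12),
$$-(Rw,Yw)=(Rw,w)+O(\mathcal E)\ge-C\mathcal E .$$

(iv) By (10), $(Vw,bSw)=\frac12(pw,Sw)=O(\mathcal E)$. By (11), $(Rw,bSw)=O(\mathcal E)$.

(v) Finally,
$$-(\mathcal Lw,bSw)=(A\nabla b\cdot\nabla w,Sw)+(ba_{kl}\partial_kw,(\partial_lS)w)+(ba_{kl}\partial_kw,S\partial_lw).$$
The second term is $O(\mathcal E)$ by (9). The third is $O(\mathcal E)$ by (10) and the symmetry of $A$. Up to $O(\mathcal E)$, the first equals
$$(\sigma Z\cdot\nabla w,Sw)=\big(\sigma(bSw+Xw-\tfrac{n-2}2w),Sw\big)\ge cI_2-C\mathcal E,$$
where (10) bounds $(\sigma w,Sw)$.

Since $(G,Xw)\le(\mathcal GI_3)^{1/2}$, these estimates give
$$I_0+I_2+I_3\le C(\mathcal G+\mathcal E). \tag{15}$$

Next pair the first expression for $G$ with $-r^{1/2}w$. Using (12) and $|Z|/b\le C\tau/r$, we get
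$$cI_1\le C(\mathcal GI_0)^{1/2}+C(I_0I_1)^{1/2}+CI_0 .$$
Thus $I_1\le C(\mathcal G+I_0)$. Together with (14) and (15), this yields $I_0+I_1\le C\mathcal G$ for small $r_0$ and large $\tau$. To finish, note that $\mathcal G\le C\tau^{-1}\iint r^2|\mathcal Pw|^2+C\tau^{-1}I_0$. ∎

Again the estimate extends to $w\in H^\alpha_tL^2_x\cap L^2_tH^2_x$ with compact support in the same set.

### Proof of Theorem 2(a)

Choose $M_1$ with $|\partial_t\Phi|\le M_1\tau$. Define
$$\Theta=\exp\big(\Phi-M_1\tau t-(T-t)^{-3}\big)\quad(t<T),\qquad\Theta=0\quad(t\ge T).$$
This function is nonincreasing in $t$. We may assume $\Phi\le\tau/r$ on $B_{r_0}$. Put $\Lambda=(\tau/r)^{4/3}$.

Let $0\le t<T$. If $(T-t)^{-3}\le2\tau/r$, then $(T-t)^{-4}\le C\Lambda$. Otherwise $\Theta\le\exp(-\frac12(T-t)^{-3})$, so $(T-t)^{-4}\Theta\le C$. In both cases $|\Theta_t|\le C(\Lambda\Theta+1)$. By monotonicity,
$$0\le\Theta(s)-\Theta(t)\le C\min(1,t-s)(\Lambda\Theta(s)+1),\qquad0\le s<t .$$
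The kernel of $[D^{\alpha_j},\Theta]$ is a constant times $(t-s)_+^{-1-\alpha_j}(\Theta(s)-\Theta(t))$. Young's inequality therefore gives
$$\|[K,\Theta]u\|\le C\Lambda\|\Theta u\|+C\|u\|_{L^2(0,T)} .$$

Take a standard cutoff $\eta(x)$, supported in $\delta<r<r_0$ and equal to $1$ on $2\delta\le r\le r_0/2$. For $w=\Theta\eta u$,
$$\mathcal Pw=\Theta\eta(\mathcal L-K)u+\Theta[\mathcal L,\eta]u-\eta[K,\Theta]u .$$
Using (8) and $|\nabla\Theta|\le C\tau r^{-1}\Theta$, we obtain
$$\|\mathcal Pw\|\le C\big(\|\nabla w\|+\Lambda\|w\|+\|u\|_{L^2(0,T)}\big)+C(|\nabla\eta|+|\nabla^2\eta|)\,\big\|\Theta(|u|+|\nabla u|)\big\| .$$

Insert this into Proposition 7. The terms containing $w$ are absorbed for large $\tau$, because $\tau^{-1}r^2\Lambda^2=\tau^{5/3}r^{-2/3}$. For fixed $\tau$, $\Theta$ grows only like a power of $1/r$. So the cutoff term on $\delta<r<2\delta$ tends to $0$ with $\delta$, by hypothesis (a) and (13). Consequently
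$$\int_0^T\!\!\int_{B_{r_0/2}}\Theta^2|u|^2\le Ce^{2C_1\tau},$$
with $C,C_1$ independent of $\tau$.

For a sufficiently small fixed $\varepsilon$, we have $\Theta\ge e^{(C_1+1)\tau}e^{-(T-t)^{-3}}$ on $(0,T)\times B_\varepsilon$. Letting $\tau\to\infty$ gives $u=0$ there. Theorem 1 finishes the proof. ∎

### Proof of Theorem 2(b)

We use the argument of de Figueiredo and Gossez [13]. Let $0$ be a density point of $E$. The Hölder and Sobolev inequalities give some $\kappa>0$ such that, for a.e. $t$,
$$\int_{B_\delta}|u|^2dx\le C\Big(\frac{|B_\delta\setminus E|}{|B_\delta|}\Big)^\kappa\int_{B_\delta}(|u|^2+\delta^2|\nabla u|^2)\,dx .$$
By (13), $H(\delta)=\int_0^T\int_{B_\delta}|u|^2$ satisfies $H(\delta)\le o(1)H(2\delta)$ as $\delta\to0$. Iterating gives condition (a). ∎

## 4. Proof of Theorem 3

We compare $u$ with a wave. Comparison with an integer-order equation through the Laplace transform is used under boundary conditions in [6]. Here an exponential decay estimate replaces those conditions.

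Enlarge $\omega$ to the largest open set with $u=0$ on $(0,T)\times\omega$. Suppose there is $x_0\in\Omega\cap\partial\omega$, and fix $B=B_R(x_0)\Subset\Omega$. Let $g$ be the one initial datum that is not assumed to vanish.

*Step 1: Laplace transform.* Put $\hat f(s)=\int_0^Te^{-st}f\,dt$. For $f\in L^2((0,T)\times B)$, we have $\widehat{J^\beta f}=s^{-\beta}\hat f+O(e^{-sT/2})$ in $L^2(B)$ as $s\to+\infty$. Apply this to $J^\beta\partial_t^\beta u=u-u_0-\mathbf 1_{\{\beta>1\}}tu_1$. We get
$$(k(s)-L)\hat u=\ell(s)g+O(e^{-sT/3}),\qquad k(s)=\sum q_js^{\alpha_j}.$$
Here $\ell(s)=k(s)/s$ if $g=u_0$, and $\ell(s)=\sum_{\alpha_j>1}q_js^{\alpha_j-2}$ if $g=u_1$. In both cases $\ell(s)$ is asymptotic to a power of $s$.

The variable $z=k(s)^{1/2}$ takes all large positive values, and $z=o(s)$ because $\alpha<2$. So $v_z=\hat u(s)/\ell(s)$ satisfies
$$(z^2-L)v_z=g+O(e^{-z}),\qquad\|v_z\|_{L^2(B)}\le Cz^C,\qquad v_z=0\text{ on }\omega .$$

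*Step 2: a wave that vanishes on part of $\omega$.* Let $W\in C(\mathbb R;H^1_0(B))\cap C^1(\mathbb R;L^2(B))$ solve
$$W_{tt}=LW,\qquad W(0)=0,\qquad W_t(0)=g .$$
It is odd in $t$, and its energy grows at most exponentially. For large $z$, the function $w_z=\int_0^\infty e^{-zt}W\,dt$ solves $(z^2-L)w_z=g$. So $h=w_z-v_z$ satisfies $(z^2-L)h=O(e^{-z})$ and $\|h\|\le Cz^C$, with norms in $L^2(B)$.

Let $\zeta=\eta e^{z\psi}$, where $\psi=\varepsilon(3R/4-|x-x_0|)_+$ and $\eta\in C_c^\infty(B)$ is nonnegative and equals $1$ on $B_{3R/4}(x_0)$. Testing with $\zeta^2\bar h$ gives
$$z^2\|\zeta h\|^2\le C\|h\nabla\zeta\|^2+C\|\zeta h\|^2+\|\zeta(z^2-L)h\|^2 .$$
Since $|\nabla\zeta|\le\varepsilon z\zeta+|\nabla\eta|$, a small fixed $\varepsilon$ yields $\|\zeta h\|\le Cz^C$. With $d=\varepsilon R/10$ and $\omega'=\omega\cap B_{R/2}(x_0)$, it follows that
$$\|w_z\|_{L^2(\omega')}=\|h\|_{L^2(\omega')}\le Ce^{-2dz}.$$

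The $L^2(\omega')$-valued entire function $\int_0^{2d}e^{z(2d-t)}W\,dt$ is thus of exponential type and bounded on both axes. By Phragmén–Lindelöf it is constant, and it tends to $0$ as $z\to-\infty$. Since $W$ is odd, we conclude that
$$W=0\quad\text{on }(-2d,2d)\times\omega' .$$

*Step 3: crossing $\partial\omega$.* We use Robbiano's Gaussian transform [14]. For $|t_0|<d$ and $\mu\ge1$, the function
$$F_\mu(\sigma,x)=(\mu/\pi)^{1/2}\int_{\mathbb R}e^{-\mu(t-t_0-i\sigma)^2}W(t,x)\,dt$$
solves the elliptic equation $(\partial_\sigma^2+L)F_\mu=0$. Let $\vartheta$ be the exponent in (3) for this equation. Choose $y\in\omega$ so close to $x_0$ that $r=\operatorname{dist}(y,\partial\omega)\le1$ satisfies $B_{4r}(y)\subset B_{R/2}(x_0)$ and $16r^2<\vartheta d^2/2$.

On balls $\mathcal B$ centred at $(0,y)\in\mathbb R^{1+n}$,
$$\|F_\mu\|_{L^2(\mathcal B_r)}\le Ce^{\mu(r^2-d^2/2)},\qquad\|F_\mu\|_{L^2(\mathcal B_{4r})}\le Ce^{16\mu r^2}.$$
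By (3), $F_\mu\to0$ in $L^2(\mathcal B_{2r})$ as $\mu\to\infty$. By Caccioppoli's inequality and the trace theorem, $F_\mu(0,\cdot)\to0$ in $L^2_{\rm loc}(B_{2r}(y))$. But $F_\mu(0,\cdot)\to W(t_0,\cdot)$. So $W=0$ on $(-d,d)\times B_{2r}(y)$, and hence $g=0$ on $B_{2r}(y)$.

All initial data now vanish on this ball, so Theorem 1 gives $B_{2r}(y)\subset\omega$. This contradicts the definition of $r$. Hence $\omega=\Omega$. ∎

## 5. Proof of Theorem 4

Recall that $E_{\alpha,1}(\lambda t^\alpha)$ solves $\partial_t^\alpha y=\lambda y$. If $\alpha>1$, so does $tE_{\alpha,2}(\lambda t^\alpha)$.

### Part (a)

We choose the two initial data so that the growing exponentials cancel. A related cancellation is used for a different problem in [15]. For $|\arg z|<\pi$, set
$$H_\beta(z)=E_{\alpha,\beta}(z)-z^{1/\alpha}E_{\alpha,\beta+1}(z).$$
The exponential terms in (2) cancel. Since $\alpha>1$, $H_\beta$ is therefore bounded.

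For $\operatorname{Re}\zeta>0$, the function
$$y(t,\zeta)=H_1(t^\alpha\zeta^2)=E_{\alpha,1}(t^\alpha\zeta^2)-\zeta^{2/\alpha}\,tE_{\alpha,2}(t^\alpha\zeta^2)$$
is bounded and holomorphic in $\zeta$. It satisfies
$$\partial_t^\alpha y=\zeta^2y,\qquad y_t(0,\zeta)=-\zeta^{2/\alpha},\qquad y_{tt}=t^{\alpha-2}\zeta^2H_{\alpha-1}(t^\alpha\zeta^2).$$
Define
$$u(t,x)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=c}e^{x\zeta-\sqrt\zeta}\,y(t,\zeta)\,d\zeta,\qquad c>0 .$$

Since $|e^{-\sqrt\zeta}|\le e^{-\sqrt{|\zeta|/2}}$, we may differentiate under the integral. Thus $u$ is smooth in $x$, $u_{tt}=O(t^{\alpha-2})$ locally in $x$, and $\partial_t^\alpha u=u_{xx}$.

By Cauchy's theorem the integral is independent of $c$. Letting $c\to\infty$ gives $u=0$ for $x\le0$. For $x>0$, $u(0,x)$ is the inverse Laplace transform of $e^{-\sqrt\zeta}$, namely $(4\pi x^3)^{-1/2}e^{-1/(4x)}>0$. ∎

### Part (b)

As in the classical non-uniqueness constructions of Pliś and Cohen (see [9, Chapter VIII]), we build an approximate solution and divide the error by it. The division is possible because, for $\alpha\ne1$, the Mittag-Leffler modes decay only algebraically.

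Let $\iota=0$, or let $\iota=1$ if $\alpha>1$ and $u_0=0$ is required. We seek $u=t^\iota\widetilde U(t^\alpha,x)$, with $\widetilde U$ smooth. Write $s=t^\alpha\in I=[0,T^\alpha]$ and $E=E_{\alpha,1+\iota}$.

*Step 1: the Caputo derivative in the variable $s$.* Let $k=\lceil\alpha\rceil$. Put $\mathcal Bf=\alpha f'$ if $k=1$, and $\mathcal Bf=\alpha(\alpha-1+2\iota)f'+\alpha^2sf''$ if $k=2$. For $f\in C^\infty(I)$,
$$\partial_t^k[t^\iota f(t^\alpha)]=t^{\iota+\alpha-k}(\mathcal Bf)(t^\alpha).$$
Hence $\partial_t^\alpha[t^\iota f(t^\alpha)]=t^\iota(\mathcal Df)(t^\alpha)$, where
$$\mathcal Df(s)=\frac1{\Gamma(k-\alpha)}\int_0^1(1-r)^{k-\alpha-1}r^{\iota+\alpha-k}(\mathcal Bf)(sr^\alpha)\,dr .$$
The operator $\mathcal D$ is continuous on $C^\infty(I)$. It acts on Taylor series at $0$ by
$$\mathcal D1=0,\qquad\mathcal Ds^j=d_js^{j-1},\qquad d_j=\frac{\Gamma(j\alpha+\iota+1)}{\Gamma((j-1)\alpha+\iota+1)}>0\quad(j\ge1).$$
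In particular, $\mathcal D[E(\lambda s)]=\lambda E(\lambda s)$.

*Step 2: an approximate solution.* Choose $b$ with $|b|=1$ and $\pi\alpha/8<\arg b<\pi/4$, such that $E$ has no zero on the ray $b^4[0,\infty)$. This is possible because $E(0)\ne0$ and $E$ has only countably many zeros. Then $a=\operatorname{Re}b^2>0$ and $\operatorname{Im}b^2>0$.

Since $\alpha\ne1$, we have $1/\Gamma(1+\iota-\alpha)\ne0$. By (2) and Cauchy's estimates,
$$|E(b^4S)|\simeq(1+S)^{-1}\quad(S\ge0),\qquad|E^{(j)}(z)|\le C_j(1+|z|)^{-1-j}, \tag{16}$$
the latter in a narrow sector about that ray. Fix $\delta>0$ so that $(b+iy)^4$ lies in this sector for $|y|\le\delta$. For $0<x\le1$, define
$$U(s,x)=\frac1i\int_{(b-i\delta)/x}^{(b+i\delta)/x}e^{x\sigma^2-2b\sigma}E(s\sigma^4)\,d\sigma=\frac{e^{-b^2/x}}x\int_{-\delta}^\delta e^{-y^2/x}E\Big(\frac{s(b+iy)^4}{x^4}\Big)dy .$$
Each derivative of $U$ is $O(x^{-N}e^{-a/x})$ for some $N$.

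The first integrand is annihilated by $\mathcal D-\partial_x^2$. So $(\mathcal D-\partial_x^2)U$ consists only of endpoint terms. Each of its derivatives is therefore $O(x^{-N}e^{-(a+\delta^2)/x})$ for some $N$.

By (16), $E(S(b+iy)^4)=E(Sb^4)(1+O(|y|))$ uniformly in $S\ge0$. Hence, uniformly in $s\in I$ as $x\to0$,
$$U=(\pi/x)^{1/2}e^{-b^2/x}E(sb^4/x^4)\big(1+O(\sqrt x)\big).$$
In particular $|U|\ge cx^4e^{-a/x}$ for small $x$.

Differentiating the first integral in $x$ inserts the factor $\sigma^2=(b+iy)^2/x^2$ and adds exponentially smaller endpoint terms. So $x^2U_x=b^2U(1+O(\sqrt x))$. Because $b^2$ is not real, for small $x$,
$$|\operatorname{Re}U|+|\operatorname{Re}U_x|\ge c|U|\ge c'x^4e^{-a/x}. \tag{17}$$

*Step 3: making the error flat at $s=0$.* Let $\mathcal X$ be the Fréchet space of real $g\in C^\infty(0,1]$ with
$$\sup_x e^{(a+\delta^2/2)/x}|g^{(j)}(x)|<\infty\quad\text{for all }j .$$
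Both $\mathcal D$ and $\partial_x$ act continuously on $C^\infty(I;\mathcal X)$. By Step 2, $F=(\mathcal D-\partial_x^2)\operatorname{Re}U$ belongs to this space.

Let $\sum F_js^j$ be the Taylor series of $F$ at $s=0$. Define $g_j\in\mathcal X$ by
$$g_0=0,\qquad d_{j+1}g_{j+1}=g_j''-F_j .$$
Borel's construction gives $G\in C^\infty(I;\mathcal X)$ with Taylor series $\sum g_js^j$. Explicitly, take $G=\sum g_js^j\chi(s/\varepsilon_j)$, with a cutoff $\chi$ equal to $1$ near $0$ and $\varepsilon_j\to0$ fast enough.

Put $\widetilde U=\operatorname{Re}U+G$. Then $\widetilde F=(\mathcal D-\partial_x^2)\widetilde U$ lies in $C^\infty(I;\mathcal X)$ and vanishes to infinite order at $s=0$.

*Step 4: division.* By (17) and the decay of $G$, there is $x_1>0$ such that
$$Q=\widetilde U^2+\widetilde U_x^2\ge cx^8e^{-2a/x}\quad\text{on }I\times(0,x_1].$$
Set $C_0=\widetilde F\widetilde U/Q$ and $C_1=\widetilde F\widetilde U_x/Q$, so that $\widetilde F=C_0\widetilde U+C_1\widetilde U_x$.

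Each derivative of $C_0$ and $C_1$ is $O(x^{-N}e^{-\delta^2/(2x)})$ for some $N$. So $C_0$, $C_1$ and $\widetilde U$ extend smoothly by zero to $x\le0$. The $C_i$ vanish to infinite order at $s=0$, so $c_i(t,x)=C_i(t^\alpha,x)$ is smooth up to $t=0$.

The function $u=t^\iota\widetilde U(t^\alpha,x)$ satisfies
$$\partial_t^\alpha u-u_{xx}=t^\iota\widetilde F=c_0u+c_1u_x .$$
Its support is $[0,T]\times[0,x_1]$, because $Q>0$ for $x>0$. Finally, $u_1=0$ if $\iota=0$, and $u_0=0$ if $\iota=1$. ∎
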